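\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,dsfont,hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\1}{\mathds{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{What forces a unitary multiplication operator to be scalar?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F$ be a normed space of continuous functions with no common zero on a connected space $X$. A theorem of Bilokopytov lists four conditions, each of which forces every multiplication operator that is a surjective isometry of $\F$ to be scalar. We derive this theorem from the definitions in a few lines, without the Birkhoff orthogonality of the original proof or the fixed point theorem of a later one. The argument takes powers of a peak function, and requires only that pointwise limits of bounded sequences in $\F$ be continuous.

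\medskip
MSC2020 46E15, 47B38
\end{abstract}

\section{Introduction}

Multiplication by a continuous function of modulus one preserves the supremum norm. For many other norms on spaces of continuous functions only the constants do so. The purpose of this note is to give an elementary reason for this rigidity.

We begin with the terminology, which is taken from \cite{b1}. For a topological space $X$, give the space $\Co(X)$ of continuous complex functions the compact-open topology. A \emph{normed space of continuous functions} (NSCF) over $X$ is a linear subspace $\F$ of $\Co(X)$ with a norm for which the inclusion $\F\to\Co(X)$ is continuous. It is \emph{$1$-independent} if its elements have no common zero, and \emph{(weakly) compactly embedded} if its unit ball lies in a (weakly) compact subset of $\Co(X)$.

A function $\omega:X\to\C$ defines the \emph{multiplication operator} (MO) $M_\omega f=\omega f$. More generally, maps $\Phi:Y\to X$ and $\omega:Y\to\C$ define the \emph{weighted composition operator} (WCO) $W_{\Phi,\omega}f=\omega\cdot(f\circ\Phi)$. A \emph{unitary} is a surjective linear isometry.\medskip

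Bilokopytov \cite[Theorem 3.9]{b1} proved that all unitary MO's on a $1$-independent NSCF over a connected compactly generated space are scalar, under any of the conditions (i)--(iv) listed in Theorem \ref{main} below. His proof combines a duality theorem for NSCF's, Birkhoff orthogonality and the Arzel\`a--Ascoli theorem.

The simplest earlier proof known to us is also due to Bilokopytov \cite[Theorem 2.4 and Corollary 2.6]{b2}. It covers all $1$-independent weakly compactly embedded NSCF's over connected Hausdorff spaces. There one shows that $\omega$ is continuous, passes to the closure of the unit ball in $\Co(X)$, and checks that the face of this closure on which a point evaluation attains its norm is nonempty, convex, pointwise compact and $M_\omega$-invariant. Tychonoff's fixed point theorem then supplies a continuous function which witnesses that a level set of $\omega$ is open. An alternative argument \cite[Remark 3.4]{b2} uses the Mean Ergodic Theorem. It needs $M_\omega$ to be weakly compact on $\F$, which for a unitary means that $\F$ is reflexive, and so of the four conditions it covers only (iv).

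We keep from \cite{b2} the idea of showing that a level set $A$ is open by means of a continuous function that vanishes off $A$. The simplification is that this function can be written down. For any $f\in\F$, the function $\1_Af$ is the pointwise limit of an explicit bounded sequence in $\F$, and this alone makes it continuous. Thus there is no invariant compact set to construct, and no fixed point or ergodic theorem to apply. We also need neither adjoint operators nor the continuity of $\omega$.

The sequence itself is classical. Taking powers of $\frac12(1+\omega)$ is the usual way to isolate a peak set in a uniform algebra (see \cite[Chapter II]{gamelin}), and in operator terms it is Krasnosel'skii's averaged iteration \cite{kras}. The Ces\`aro means of the powers of $\omega$ would also serve; their pointwise limit is recorded in \cite[Section 3]{b2}.\medskip

The note is arranged as follows. Section 2 extracts the one consequence of the hypotheses that we use. Section 3 contains the proof of the theorem, followed by its version for WCO's, which is the other main result of \cite{b1}. Section 4, which is not needed for the proof, has two examples. The first shows that the argument applies to more spaces than that of \cite{b2}, and the second shows that strict convexity alone does not give rigidity.\medskip

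\textbf{Notations and conventions.} We write $\T$ for the unit circle, $\overline{\D}$ for the closed unit disk, $\1_A$ for the indicator of a set $A$, and $B_\F$ for the open unit ball of $\F$. Normed spaces need not be complete. Topological spaces are nonempty and otherwise arbitrary.

\section{Preliminaries}

Let us say that a NSCF $\F$ over $X$ \emph{has continuous limits} if every function on $X$ that is the pointwise limit of a norm-bounded sequence in $\F$ is continuous. The limit is not required to belong to $\F$.

\begin{lemma}\label{lim}
If a NSCF $\F$ is weakly compactly embedded, compactly embedded or reflexive, then it has continuous limits.
\end{lemma}
\begin{proof}
In each case $B_\F$ lies in a weakly compact subset of $\Co(X)$. Indeed, compact sets are weakly compact; and if $\F$ is reflexive, then its closed unit ball is weakly compact, while the inclusion $\F\to\Co(X)$ is continuous for the weak topologies.

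Hence a bounded sequence $(f_n)$ in $\F$ has a weak cluster point $h\in\Co(X)$. Evaluation at $y\in X$ is a continuous linear functional on $\Co(X)$, and so $h(y)$ is a cluster point of $(f_n(y))$. Therefore, if $(f_n)$ converges pointwise, its limit is $h$.
\end{proof}

\section{Unitary MO's}

It is instructive to look first at a space where rigidity fails.

\begin{example}
On $\Co(\T)$ with the supremum norm, $\omega(z)=z$ defines a unitary MO. The functions $\left(\frac{1+z}{2}\right)^n$ have norm $1$ and converge pointwise to the discontinuous function $\1_{\{1\}}$.\qed
\end{example}

Over a connected space, every non-constant symbol of a unitary MO produces a discontinuous limit in the same way. In the statement, \emph{nearly strictly convex} means that the convex subsets of the unit sphere are totally bounded; this property will play no role.

\begin{theorem}\label{main}
Let $\F$ be a $1$-independent NSCF over a connected space $X$, and let $\omega:X\to\C$ be such that $M_\omega$ is unitary on $\F$. If $\F$ has continuous limits, then $\omega\equiv\lambda$ for some $\lambda\in\T$. In particular, this holds in each of the following cases:
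\begin{itemize}
\item[(i)] $\F$ is compactly embedded;
\item[(ii)] $\F$ is weakly compactly embedded, nearly strictly convex, and its closed unit ball is closed in $\Co(X)$;
\item[(iii)] $\F$ is weakly compactly embedded and has a nearly strictly convex bidual;
\item[(iv)] $\F$ is a nearly strictly convex reflexive space.
\end{itemize}
\end{theorem}
\begin{proof}
By Lemma \ref{lim}, in each of the four cases $\F$ has continuous limits.

For $y\in X$ the number $s(y)=\sup_{f\in B_\F}|f(y)|$ is finite and positive, as $\F$ is a $1$-independent NSCF. From $M_\omega B_\F=B_\F$ we get $|\omega(y)|s(y)=s(y)$, and so $|\omega|\equiv1$.

Fix $x\in X$ and $f\in\F$ with $f(x)\ne0$. Put
$$\lambda=\omega(x),\qquad A=\omega^{-1}(\lambda),\qquad \theta=\tfrac12\left(1+\overline{\lambda}\omega\right).$$
By the triangle inequality $\|M_\theta\|\le1$, and so the sequence $(\theta^nf)$ is bounded in $\F$. On $A$ we have $\theta=1$. Off $A$ we have $|\theta|<1$, since there $\theta$ is the midpoint of two distinct points of $\T$. Hence
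$$\theta^nf\longrightarrow\1_Af\quad\text{pointwise},$$
and so $\1_Af$ is continuous. This function is nonzero at $x$, hence on a neighborhood of $x$, which must then lie in $A$. Thus $\omega$ is locally constant, and since $X$ is connected, it is constant.
\end{proof}

\begin{remark}
The same lines give the maximum modulus principle of \cite[Theorem 2.5]{b2} for weakly compactly embedded spaces, and extend it to spaces with continuous limits. In place of unitarity, assume that $\|M_\omega\|\le1$ and that $\omega$ takes a value $\lambda\in\T$. Now $|\omega|s\le s$, so $|\omega|\le1$, which still gives $|\theta|<1$ off $A=\omega^{-1}(\lambda)$. Running the argument at each $x\in A$ shows that $A$ is open. It is also closed, because locally $\omega$ is a quotient $(\omega f)/f$ of continuous functions. Hence $\omega\equiv\lambda$.\qed
\end{remark}

The version for WCO's \cite[Proposition 3.14]{b1} follows by restricting to the image of $\Phi$. Recall from the proof of Lemma \ref{lim} that each of (i)--(iv) makes $\F$ weakly compactly embedded.

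\begin{proposition}
Let $\F$ be a $1$-independent weakly compactly embedded NSCF over $X$. Let $\Phi:Y\to X$ have a connected image, and let $\omega,\upsilon:Y\to\C\setminus\{0\}$. If $W_{\Phi,\omega}=W_{\Phi,\upsilon}S$ for a unitary $S$ on $\F$, then $\upsilon=\lambda\omega$ for some $\lambda\in\T$.
\end{proposition}
\begin{proof}
Let $Z=\Phi(Y)$. For every $f\in\F$ we have $(Sf)\circ\Phi=\frac{\omega}{\upsilon}\cdot(f\circ\Phi)$. By $1$-independence, $\frac{\omega(y)}{\upsilon(y)}$ therefore depends only on $\Phi(y)$. So $\frac{\omega}{\upsilon}=\eta\circ\Phi$ for some $\eta:Z\to\C\setminus\{0\}$, and $(Sf)|_Z=\eta\cdot f|_Z$.

The functions vanishing on $Z$ form a closed subspace of $\F$, and so $\mathbf{H}=\F|_Z$ carries a quotient norm, for which $B_{\mathbf{H}}=B_\F|_Z$. Since the restriction $\Co(X)\to\Co(Z)$ is linear and continuous, $\mathbf{H}$ is a $1$-independent weakly compactly embedded NSCF over $Z$. The operator $M_\eta$ is injective and $M_\eta B_{\mathbf{H}}=(SB_\F)|_Z=B_{\mathbf{H}}$, so it is unitary on $\mathbf{H}$. By Lemma \ref{lim} and Theorem \ref{main}, $\eta$ is a constant of modulus $1$.
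\end{proof}

\section{More on the hypotheses}

Having continuous limits is strictly weaker than being weakly compactly embedded, even over a compact connected metrizable space. Theorem \ref{main} applies to the following space, whereas no unitary MO on it satisfies the compactness hypothesis of \cite[Theorem 2.4]{b2}.

\begin{example}
Let $X=[0,1]\times\overline{\D}^{\N}$. For a Lipschitz map $a=(a_0,a_1,\dots):[0,1]\to l^1$ with Lipschitz constant $L(a)$, put
$$f_a(t,z)=a_0(t)+\sum_{n\ge1}a_n(t)z_n,\qquad \|f_a\|=\max_t\|a(t)\|_1+L(a).$$
The function $f_a$ determines $a$. It is continuous, since it is continuous in $z$ and Lipschitz in $t$ uniformly in $z$, and $|f_a|\le\|f_a\|$. So these functions form a NSCF $\F$. This space contains the constants, and is invariant under multiplication by Lipschitz functions of $t$.

Let $(f_{a^k})$ be bounded and pointwise convergent. As $\overline{\D}^{\N}$ is the closed unit ball of $l^\infty$, the sequence $(a^k(t))$ is weakly Cauchy in $l^1$ for every $t$. Schur's theorem states that weakly Cauchy sequences in $l^1$ converge in norm, and so $a^k(t)\to a(t)$ for some $a(t)\in l^1$. Then $L(a)\le\sup_kL(a^k)<\infty$ and $f_{a^k}\to f_a$ pointwise. Thus $\F$ has continuous limits.

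On the other hand, the functions $(t,z)\mapsto z_n$ have norm $1$. A weak cluster point of this sequence in $\Co(X)$ would vanish on the dense set where $z$ is finitely supported, and would equal $1$ where $z=(1,1,\dots)$. This is impossible, and so $\F$ is not weakly compactly embedded.\qed
\end{example}

In \cite[Remark 3.11]{b1} it is left open whether a weakly compact embedding alone, or near strict convexity alone, is enough for rigidity. The former is enough, as was first shown in \cite{b2}. A standard renorming shows that the latter is not.

\begin{example}
Let $\F=\Co([0,1])$ with the norm $\|f\|=\|f\|_\infty+\|f\|_{L^2}$. This is a complete $1$-independent NSCF. Equality in its triangle inequality forces equality in that of $L^2$, and so $\F$ is strictly convex. However, $\|f\|$ depends only on $|f|$, and so $M_\omega$ is unitary for every continuous $\omega:[0,1]\to\T$.\qed
\end{example}

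\end{document}
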